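# Regular Stein Neighbourhoods for Intersecting Totally Real Submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a transverse union of two maximal totally real subspaces of $\mathbb C^n$ has regular Stein neighbourhoods exactly when it is polynomially convex. This removes the smallness assumption from theorems of Starčič. It follows that a generic totally real immersion of a closed $n$-manifold has a basis of Stein neighbourhoods retracting onto its image. We also allow clean intersections and conical singularities, including all hyperbolic complex points of real surfaces. The proof adapts the local models and the interpolation used by Chassé, Hicks and Nho for reverse isoperimetric inequalities.

## I. Introduction

Grauert's tubes are the standard way of applying Stein theory to a real submanifold. Let $X$ be a complex manifold of dimension $n$ with a Hermitian metric, and let $L\subset X$ be a compact totally real submanifold. The squared distance $\rho$ to $L$ is strictly plurisubharmonic near $L$, so the thin tubes $\{\rho<\varepsilon\}$ are Stein [Gra58]. Since they also retract onto $L$, they introduce no new topology.

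Following [For03], a closed set $Z\subset X$ has *regular Stein neighbourhoods* if there are Stein open sets $\Omega_\varepsilon$, $0<\varepsilon<\varepsilon_0$, each admitting a strong deformation retraction onto $Z$, with
$$\Omega_\varepsilon=\bigcup_{t<\varepsilon}\Omega_t,\qquad \overline{\Omega}_\varepsilon=\bigcap_{t>\varepsilon}\Omega_t,\qquad Z=\bigcap_{\varepsilon}\Omega_\varepsilon. \tag{1}$$

Grauert's construction breaks down at a double point. In suitable linear coordinates, the union of two transverse maximal totally real subspaces is
$$C_A=\mathbb R^n\cup (A+iI)\mathbb R^n,$$
where $A$ is a real matrix and $A+iI$ is invertible. Weinstock [Wei88] proved that the intersection of $C_A$ with the closed unit ball is polynomially convex if and only if
$$A\text{ has no purely imaginary eigenvalue of modulus greater than }1. \tag{W}$$

The problem is whether (W) also gives regular Stein neighbourhoods. Forstnerič [For03] treated double points of surfaces with $A=0$. Slapar [Sla04] treated surfaces whose complex points are hyperbolic and satisfy a flatness condition. Starčič handled matrices with sufficiently small entries, first for $n=2$ [Sta15] and then for all $n$ [Sta16]. To our knowledge, the general case has remained open. We settle it here.

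### Results and strategy of proof

A *totally real cone* is a closed subset of $\mathbb C^n$ that is invariant under weighted dilations and is a totally real submanifold away from the origin. A *conical point* of a set is one at which it is asymptotic to such a cone. An *admissible double locus* is a clean intersection of two sheets whose normal parts are transverse and satisfy (W). Precise definitions are in Section II.

**Theorem 1.** *Let $Z\subset X$ be compact, and let $\Sigma\subset Z$ be a compact submanifold such that $Z\setminus\Sigma$ is a totally real submanifold. Suppose that each component of $\Sigma$ is either a conical point with polynomially convex cone or an admissible double locus. Then $Z$ has a basis of regular Stein neighbourhoods with smooth, strongly pseudoconvex boundaries.*

For the cones themselves, the hypothesis is also necessary.

**Theorem 2.** *A totally real cone has regular Stein neighbourhoods if and only if it is polynomially convex. In particular, $C_A$ has regular Stein neighbourhoods if and only if* (W) *holds.*

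**Corollary 3.** *Let $Z$ be the image of an immersion of a closed real $n$-manifold in $X$. Suppose that its multiple points are transverse double points with totally real tangent spaces satisfying* (W). *Then $Z$ has a basis of regular Stein neighbourhoods if either*

1. *the immersion is totally real, or*
2. *$n=2$ and all its complex points are hyperbolic.*

**Remark I.1.** The assumption on multiple points is open and dense, since the matrices violating (W) lie in a proper algebraic subset. At an elliptic complex point, Bishop's discs [Bis65] prevent a basis of Stein neighbourhoods. Thus a generic closed immersed surface in a complex surface has a basis of regular Stein neighbourhoods if and only if it has no elliptic point. We make no claim about curved sheets whose tangent spaces violate (W).

Our starting point is the construction of Chassé, Hicks and Nho [CHN23], which builds on Duval [Duv16]. For two Lagrangian planes in standard position, with squared distances $\rho_1,\rho_2$, they use the plurisubharmonic function $\rho_1\rho_2$. It is homogeneous and degenerates at the intersection. Along the rest of each sheet it is a positive weight times the squared distance, and so it can be interpolated with the squared distance itself. The same product, with a patching argument, appears for surfaces in [For03].

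We keep these properties but let the degree of homogeneity be large. This freedom is enough to produce a model from polynomial convexity alone. There are three steps:

- **Sections II.a and II.b.** We construct models near conical points and near clean intersections.
- **Section II.c.** We interpolate between these models and the squared distance.
- **Section II.d.** We show that the sublevel sets are Stein and retract onto $Z$.

The existence of the homogeneous model is the main new point, and is proved in Section III.

## II. Regular Stein neighbourhoods

Submanifolds are smooth and without boundary, and their components may have different dimensions. In holomorphic coordinates, we write
$$\mathcal L_F(z;\xi)=\tfrac14\big(\operatorname{Hess}_zF(\xi,\xi)+\operatorname{Hess}_zF(i\xi,i\xi)\big) \tag{2}$$
for the Levi form. Positive constants $c,c'$ may change from line to line.

### II.a. The local model near a conical point

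A smooth function $F\ge0$ is *nondegenerate* along a submanifold $Y$ if it vanishes on $Y$ and its Hessian at each $q\in Y$ has kernel $T_qY$.

**Lemma II.1.** *Let $F$ be nondegenerate along $Y=F^{-1}(0)$.*

1. *If $Y$ is totally real, then $F$ is strictly plurisubharmonic near $Y$.*
2. *Let $Q$ be a compact set such that $F$ has no critical point in $Q\setminus Y$. There is $c>0$ such that $|\nabla G|\ge c\sqrt G$ on $Q$ for every smooth $G\ge 0$ that vanishes on $Y$ and is sufficiently $C^2$-close to $F$ on a fixed neighbourhood of $Q$. Every point of $Y$ has a neighbourhood $Q$ of this kind.*

*Proof.* The first claim follows from (2), since $\xi$ and $i\xi$ cannot both be tangent to $Y$ unless $\xi=0$.

For the second, work in coordinates and write a point near $Y$ as $q+\nu$, with $q\in Y$ and $\nu\perp T_qY$. Both $G$ and $dG$ vanish at $q$. Taylor's formula gives
$$G(q+\nu)\le c'|\nu|^2,\qquad dG_{q+\nu}(\nu)\ge c|\nu|^2$$
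for small $\nu$, uniformly in $G$. This proves the inequality near $Y$, and the last assertion. On the rest of $Q$, the gradient is bounded below by compactness. ∎

The following definition collects what we need from a model.

**Definition II.2.** Let $Z\setminus\Sigma$ be a totally real submanifold. A *barrier* for $(Z,\Sigma)$ on an open set $W$ is a continuous function $h:W\to[0,\infty)$ such that:

- **(B1)** $h^{-1}(0)=Z\cap W$;
- **(B2)** $h$ is smooth and strictly plurisubharmonic on $W\setminus\Sigma$;
- **(B3)** $h$ is nondegenerate along $(Z\setminus\Sigma)\cap W$;
- **(B4)** $|\nabla h|\ge c\,h^{1-1/M}$ on $W\setminus\Sigma$, for some $c>0$ and $M\ge2$.

A barrier is plurisubharmonic on all of $W$, because the sub-mean inequality is automatic at its zeros. Where $h$ is bounded, we may increase $M$ in (B4).

Fix weights $a_1,\dots,a_n\ge1$ and put
$$\delta_t(z)=(t^{a_1}z_1,\dots,t^{a_n}z_n),\qquad t>0.$$
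Let $\overline{\mathbb B}$ be the closed unit ball and $S$ the unit sphere. Define $N(\delta_t\zeta)=t$ for $\zeta\in S$, and $N(0)=0$. The function $N$ is continuous, and smooth away from $0$.

**Definition II.3.** A *totally real cone* is a closed set $C\subset\mathbb C^n$, invariant under all $\delta_t$, such that $C\setminus\{0\}$ is a nonempty totally real submanifold. It is *polynomially convex* if $C\cap\overline{\mathbb B}$ is.

A point $p\in Z$ is *conical with cone $C$* if, in some holomorphic chart centred at $p$, there is a germ of homeomorphism $\Psi:(\mathbb C^n,0)\to(\mathbb C^n,0)$ with the following properties. It carries $Z$ onto $C$, it is a diffeomorphism away from $0$, and
$$\Psi^t:=\delta_{1/t}\circ\Psi\circ\delta_t\longrightarrow \mathrm{id}\qquad(t\to0)$$
in $C^2$ on compact subsets of $\mathbb C^n\setminus\{0\}$.

**Example II.4.** Suppose that finitely many totally real sheets pass through $0$, with tangent spaces $T_j$ meeting pairwise only at $0$. Then $0$ is conical with cone $\bigcup T_j$ and all weights equal to $1$.

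To see this, choose local diffeomorphisms $\Phi_j$, tangent to the identity, that carry the sheets to the $T_j$. Choose smooth functions $\chi_j$ on $S$ with disjoint supports, equal to $1$ near $T_j\cap S$. Then
$$\Psi(z)=z+\sum_j\chi_j(z/|z|)\,(\Phi_j(z)-z)$$
is a $C^1$ local diffeomorphism, smooth away from $0$. It agrees with $\Phi_j$ on the $j$-th sheet near $0$, and $\Psi^t-\mathrm{id}=O(t)$ in $C^2$ on compact subsets of $\mathbb C^n\setminus\{0\}$.

**Example II.5.** Consider a surface $\{w=P(z)+R(z)\}\subset\mathbb C^2$. Here $P$ is a real-valued homogeneous polynomial in $z,\bar z$ of degree $m\ge2$, and $R$ is smooth, complex-valued and $O(|z|^{m+1})$. Assume that $P$ takes both signs and has no critical point except $0$. Hyperbolic complex points are the case $m=2$.

With weights $(1,m)$ and $\Psi(z,w)=(z,w-R(z))$, the origin is conical with cone $C=\{w=P(z)\}$.

This cone is polynomially convex. A compact set on which a polynomial is real-valued is polynomially convex if all the fibres of that polynomial are [Sto07, Theorem 1.2.16]. The fibres of $w$ on $C\cap\overline{\mathbb B}$ are compact subsets of level sets of $P$. If one of them separated the plane, $P$ would have a local extremum, which our assumptions exclude.

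A *model of degree $M$* for a totally real cone $C$ is a continuous function $u\ge0$ on $\mathbb C^n$ that satisfies (B1)–(B3) for $(C,\{0\})$, together with $u\circ\delta_t=t^Mu$.

**Proposition II.6.** *A polynomially convex totally real cone has a model of every sufficiently large degree. If a totally real cone has a model of degree $M$, then it has one of degree $jM$ for every positive integer $j$.*

The proof occupies Section III. By homogeneity, a model has no critical point outside $C$.

**Proposition II.7.** *There is a barrier near any conical point with polynomially convex cone.*

*Proof.* Take a model $u$ of degree $M\ge2$ and set $h=u\circ\Psi$. Then (B1) and (B3) hold. The rescaled functions
$$h^t:=t^{-M}h\circ\delta_t=u\circ\Psi^t$$
converge to $u$ in $C^2$ near $S$. For small $t$ they are therefore strictly plurisubharmonic along $S$. Since $\delta_t$ is holomorphic, (B2) holds near $0$.

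Lemma II.1 gives $|\nabla u|\ge c\sqrt u$ on $\{1/2\le N\le2\}$. By the chain rule, $|\nabla h^t|\ge c\sqrt{h^t}$ on $S$ for small $t$. The $h^t$ are uniformly bounded on $S$, and all weights are at least $1$. Hence, for $\zeta\in S$ and small $t$,
$$|\nabla h(\delta_t\zeta)|\ \ge\ t^{M-1}|\nabla h^t(\zeta)|\ \ge\ c\,t^{M-1}h^t(\zeta)^{1-1/M}\ =\ c\,h(\delta_t\zeta)^{1-1/M}. \tag{3}$$
This is (B4). ∎

### II.b. The local model near a clean intersection

In this subsection $\Sigma$ is compact and connected, of dimension $k<n$. We assume that near each $p\in\Sigma$, the set $Z$ consists of two $n$-dimensional totally real sheets $L_1,L_2$ meeting cleanly along $\Sigma$. Put
$$E_p=T_p\Sigma,\qquad V_p=T_pX/(E_p+iE_p).$$
The images $\Lambda_1,\Lambda_2$ of $T_pL_1,T_pL_2$ are maximal totally real subspaces of $V_p$.

**Definition II.8.** We call $\Sigma$ an *admissible double locus* if, at each $p\in\Sigma$, the subspaces $\Lambda_1,\Lambda_2$ are transverse and $C_p=\Lambda_1\cup\Lambda_2$ satisfies (W).

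**Example II.9.** Clean intersections of Lagrangians in a Kähler manifold are admissible. Indeed, $\Lambda_1,\Lambda_2$ are then transverse Lagrangian subspaces of $(E_p+iE_p)^\perp$. In unitary coordinates $A$ is symmetric, so its eigenvalues are real. The locally standard intersections of [CHN23] have $A=0$.

**Remark II.10.** Transversality of $\Lambda_1,\Lambda_2$ cannot be dropped. The totally real surfaces
$$\{\operatorname{Im}w=0,\ \log|z|=\pm\operatorname{Re}w\}$$
meet cleanly in a circle. They bound the annuli $\{w=s,\ |\log|z||\le s\}$, which shrink to that circle as $s\to0$. By the continuity principle, every Stein neighbourhood of the union contains these annuli.

**Proposition II.11.** *There is a barrier near any admissible double locus.*

*Proof.* For $k=0$, use Example II.4, Weinstock's theorem and Proposition II.7. Assume $k>0$. All weights in this proof equal $1$.

*A common degree.* Each $C_p$ has a model $u$ of some even degree $M_p\ge4$. Trivialize the complex bundle $V$ near $p$. For $q$ near $p$, a real-linear map close to the identity carries $C_q$ onto $C_p$. Composing $u$ with it gives a model for $C_q$ of the same degree. By compactness, finitely many degrees suffice along $\Sigma$. Let $M$ be their product. By Proposition II.6, every $C_p$ has a model $u_p$ of degree $M$.

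*Coordinates.* Choose a complex-linear map $\ell:T_pX\to\mathbb C^k$ that is real on $T_pL_1$ and maps $E_p$ onto $\mathbb R^k$. The restriction of $\operatorname{Im}\ell$ to $T_pL_2$ descends to $\Lambda_2$. Extend it by zero on $\Lambda_1$ to a real-linear map on $V_p=\Lambda_1\oplus\Lambda_2$. This extension is the imaginary part of a complex-linear map. After subtracting that map, $\ell$ is real on both tangent spaces.

Together with the projection to $V_p$, the map $\ell$ now identifies $T_pL_j$ with $\mathbb R^k\times\Lambda_j$. Cleanly intersecting submanifolds can be straightened simultaneously. So there is a smooth chart $\Psi_p$ centred at $p$, with complex-linear derivative at $p$, that carries $Z$ to $\mathbb R^k\times C_p$ and $\Sigma$ to $\mathbb R^k\times\{0\}$. Write its coordinates as $(x+iy,\zeta)\in\mathbb C^k\times\mathbb C^{n-k}$.

*The flat model.* Set
$$U_p=u_p(\zeta)+|y|^M+\eta\,|y|^2|\zeta|^2\big(|y|^2+|\zeta|^2\big)^{M/2-2}.$$
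On $\{|y|^2+|\zeta|^2=1\}$, the Levi form of the first two terms is semipositive. Its kernel is $\mathbb C^k$ where $y=0$, is $\mathbb C^{n-k}$ where $\zeta=0$, and is zero elsewhere. The product in the last term has positive Levi form on both kernels. By compactness and homogeneity, $U_p$ is strictly plurisubharmonic off $\mathbb R^k\times\{0\}$ for small $\eta>0$. It vanishes exactly on $\mathbb R^k\times C_p$ and is nondegenerate along $\mathbb R^k\times(C_p\setminus\{0\})$.

The function $U_p$ is $C^2$, and is smooth where $\zeta\neq0$. On the unit sphere in $(y,\zeta)$, it is positive near $\{\zeta=0\}$. We replace it there by a $C^2$-close smooth function and extend homogeneously. All the properties just listed persist.

*Patching.* Put $h_p=U_p\circ\Psi_p$ and $r=\operatorname{dist}(\cdot,\Sigma)$. Then $|\nabla^jh_p|=O(r^{M-j})$ for $j\le2$. In holomorphic coordinates,
$$\operatorname{Hess}h_p=\operatorname{Hess}U_p(D\Psi_p,D\Psi_p)+O(r^{M-1}).$$
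At a point $q$, replacing $D\Psi_p(q)$ by the complex-linear map $D\Psi_p(p)$ changes this by $O(|q-p|\,r^{M-2})$. Thus $\mathcal L_{h_p}\ge c\,r^{M-2}$ on unit vectors near $p$.

Cover $\Sigma$ by finitely many such neighbourhoods, and use a subordinate partition of unity to form $h=\sum_j\chi_jh_{p_j}$. Conditions (B1) and (B3) hold. On unit vectors,
$$\mathcal L_h\ge c\,r^{M-2}-c'r^{M-1},$$
which gives (B2) near $\Sigma$.

*The gradient.* Work in one chart, near a point $(x_0,0)$ of $\Sigma$, and write $\nu=(y,\zeta)$. Let $\nu_j$ denote the corresponding coordinates in the $j$-th chart. Then
$$h^t(x,\nu):=t^{-M}h(x,t\nu)=\sum_j\chi_j(x,t\nu)\,U_{p_j}\big(t^{-1}\nu_j(x,t\nu)\big).$$
As $(t,x)\to(0,x_0)$, these functions of $\nu$ converge in $C^2$ near the unit sphere to
$$F(\nu)=\sum_j\chi_j(x_0,0)\,U_{p_j}\big(D_\nu\nu_j(x_0,0)\,\nu\big).$$
Each linear map $D_\nu\nu_j(x_0,0)$ is invertible and matches the cones in the two charts. So $F$ is homogeneous, vanishes exactly on the cone, and is nondegenerate along it away from $0$. Every $h^t(x,\cdot)$ vanishes on the same cone. Lemma II.1 gives $|\nabla_\nu h^t|\ge c\sqrt{h^t}$ on the sphere. The computation (3) now yields (B4) near $(x_0,0)$, and hence near the compact set $\Sigma$. ∎

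### II.c. Interpolating with the squared distance

**Proposition II.12.** *Under the hypotheses of Theorem 1, there is a barrier on a neighbourhood of $Z$.*

*Proof.* Propositions II.7 and II.11 give a barrier $h_0$ on a neighbourhood $W_0$ of $\Sigma$. Choose $\chi\in C_c^\infty(W_0,[0,1])$ equal to $1$ near $\Sigma$. With $\rho=\operatorname{dist}(\cdot,Z)^2$, put
$$h=\chi h_0+(1-\chi)\rho .$$
This function has zero set $Z$ and equals $h_0$ near $\Sigma$.

Near a point of $Z\setminus\Sigma$, it is smooth. Both $h_0$ and $\rho$ vanish to second order on $Z$ there, so
$$\operatorname{Hess}h=\chi\operatorname{Hess}h_0+(1-\chi)\operatorname{Hess}\rho+O(\sqrt\rho).$$
Thus $h$ is nondegenerate along $Z\setminus\Sigma$. By Lemma II.1, it is strictly plurisubharmonic and satisfies $|\nabla h|\ge c\sqrt h$ near each point of that set. Compactness of $Z$ makes the constants in (B4) uniform. ∎

**Remark II.13.** The zero set of a nonnegative plurisubharmonic function is locally polynomially convex, so $Z$ has this property too. This was known for hyperbolic points [FSt91] and for transverse double points [Gor11, SS16]. Here it holds at every conical point with polynomially convex cone.

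### II.d. Proofs of the main results

The retraction comes from Łojasiewicz's gradient argument [Łoj63].

**Lemma II.14.** *Let $h\ge0$ be a continuous function on a Riemannian manifold, smooth off its zero set $Z$. Suppose that $\{h\le\varepsilon\}$ is complete, and that $|\nabla h|\ge c\,h^{1-1/M}$ on $\{0<h\le\varepsilon\}$. Then $Z$ is a strong deformation retract of $\{h<\varepsilon\}$.*

*Proof.* Let $f=h^{1/M}$, so that $|\nabla f|\ge c/M$. The flow $\varphi_s$ of $-\nabla f/|\nabla f|^2$ decreases $f$ at unit rate and has speed at most $M/c$. By completeness, $\varphi_s(q)$ exists for $0\le s<f(q)$.

For $0\le\tau<1$, define $H(q,\tau)=\varphi_{\tau f(q)}(q)$ off $Z$, and $H(q,\tau)=q$ on $Z$. Then
$$\operatorname{dist}\big(H(q,\tau),H(q,\tau')\big)\le \frac Mc\,f(q)\,|\tau-\tau'|.$$
This shows that $H$ is continuous at points of $Z$ and converges uniformly as $\tau\to1$. Its extension to $\tau=1$ is the required deformation. ∎

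*Proof of Theorem 1.* Let $h$ be given by Proposition II.12, and let $W$ be a neighbourhood of $Z$ that is relatively compact in its domain. For $\varepsilon<\min_{\partial W}h$, put
$$\Omega_\varepsilon=\{q\in W:h(q)<\varepsilon\}.$$
These sets are relatively compact in $W$ and form a neighbourhood basis of $Z$. By (B2) and (B4), they satisfy (1) and have smooth, strongly pseudoconvex boundaries. Lemma II.14 provides the retractions.

It remains to see that they are Stein. Let $\sigma$ be a smooth function equal to $\operatorname{dist}(\cdot,\Sigma)^2$ near $\Sigma$. It is strictly plurisubharmonic near $\Sigma$, since $\Sigma$ is totally real. For small $\eta>0$, the function
$$h+\eta\sigma+(\varepsilon-h)^{-1}$$
is then a continuous, strictly plurisubharmonic exhaustion of $\Omega_\varepsilon$. A complex manifold with such an exhaustion is Stein [Gra58, Nar62]. ∎

*Proof of Theorem 2.* Suppose that $C$ is polynomially convex, and take a model $u$ of degree $M\ge2$. The sets $\{u<\varepsilon\}$ are pseudoconvex, hence Stein, and satisfy (1).

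The map $t\zeta\mapsto\delta_t\zeta$, for $\zeta\in S$, extends to a homeomorphism of $\mathbb C^n$ that is a diffeomorphism away from $0$. It pulls $u$ back to a function that is homogeneous for ordinary dilations. For this function, (3) holds for all $t>0$. Lemma II.14 gives the retractions.

Conversely, put $K=C\cap\overline{\mathbb B}$, with polynomial hull $\widehat K$. We use a classical continuity argument to show that every Stein open set $\Omega\supset K$ contains $\widehat K$. We may assume $\Omega\ne\mathbb C^n$. The set
$$I=\{t\in(0,1]:\delta_t\widehat K\subset\Omega\}$$
is open and contains all small $t$.

A function that is plurisubharmonic near the polynomial hull of a compact set attains its maximum over the hull on that set [Ros06]. For $t\in I$, apply this to $-\log\operatorname{dist}(\cdot,\partial\Omega)$ and to $\delta_tK\subset K$, whose hull is $\delta_t\widehat K$. We get
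$$\operatorname{dist}(\delta_t\widehat K,\partial\Omega)\ge\operatorname{dist}(K,\partial\Omega).$$
So $I$ is also closed in $(0,1]$, and $\widehat K\subset\Omega$. If $C$ is an intersection of Stein open sets, it follows that $\widehat K\subset C\cap\overline{\mathbb B}=K$.

The assertion about $C_A$ now follows from Weinstock's theorem. ∎

*Proof of Corollary 3.* Let $\Sigma$ be the finite set of double points and complex points. By Examples II.4 and II.5 and Weinstock's theorem, each is conical with polynomially convex cone. Apply Theorem 1. ∎

## III. Proof of Proposition II.6

We construct a compactly supported function whose Levi form can be negative only in an outer shell, away from the cone. We then average its dilates, with a weight that favours the inner region. Absorbing cutoff errors by contributions from other scales is familiar from constructions of plurisubharmonic peak functions, such as [FSi89].

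We use two lemmata, whose proofs follow that of the proposition.

**Lemma III.1.** *Let $C$ be a polynomially convex totally real cone. There is a smooth function $b\ge0$ on $\mathbb C^n$, with compact support contained in $\{0<N\le3\}$, such that:*

1. *$b$ vanishes on $C$ and on a neighbourhood of $C\cap\{2\le N\le3\}$;*
2. *$\mathcal L_b\ge0$ on $\{N\le2\}$;*
3. *$b$ is positive and strictly plurisubharmonic at each point of $S\setminus C$.*

**Lemma III.2.** *Let $C$ be a totally real cone. Let $v$ be smooth and plurisubharmonic on $\mathbb C^n\setminus\{0\}$, with $v\circ\delta_t=t^Mv$ for some $M>0$. Suppose that $v$ vanishes on $C\setminus\{0\}$, and is positive and strictly plurisubharmonic off $C$. Then $C$ has a model of degree $M$.*

*Proof of Proposition II.6.* With $b$ as in Lemma III.1, define
$$v(z)=\int_0^\infty t^{-M}\,b(\delta_tz)\,\frac{dt}{t},\qquad z\ne0.$$
Locally in $z$, the integral runs over a fixed compact interval in $(0,\infty)$, so $v$ is smooth. A change of variables gives $v\circ\delta_s=s^Mv$. The function $v$ vanishes on $C\setminus\{0\}$ and is positive off $C$.

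By homogeneity, it suffices to examine the Levi form at $\zeta\in S$. For a unit vector $\xi$,
$$\mathcal L_v(\zeta;\xi)=\int_0^3t^{-M-1}\,\mathcal L_b(\delta_t\zeta;\delta_t\xi)\,dt. \tag{4}$$
The integrand is nonnegative for $t\le2$. Set
$$Q=\{\zeta\in S:\ \delta_t\zeta\in\operatorname{supp}b\ \text{ for some }t\in[2,3]\}.$$
This set is compact, independent of $M$, and disjoint from $C$.

If $\zeta\notin Q$, the integrand in (4) is nonnegative for all $t$. If also $\zeta\notin C$, it is positive near $t=1$.

For $\zeta\in Q$, compactness gives constants $c,c'>0$ and $\tau\in(0,1)$, independent of $\zeta$, $\xi$ and $M$, such that
$$\mathcal L_b(\delta_t\zeta;\delta_t\xi)\ge
\begin{cases}
c,& 1-\tau\le t\le1,\\
-c',& 2\le t\le3.
\end{cases}$$
Therefore
$$\mathcal L_v(\zeta;\xi)\ge c\tau-c'\,2^{-M-1},$$
which is positive for all large $M$. Lemma III.2 now gives the first assertion.

For the second, let $u$ be a model of degree $M$ and apply Lemma III.2 to $v=u^j$. ∎

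*Proof of Lemma III.1.* Fix a smooth function $\theta:\mathbb R\to[0,\infty)$ that vanishes on $(-\infty,0]$ and has $\theta',\theta''>0$ on $(0,\infty)$. Let $\rho=\operatorname{dist}(\cdot,C)^2$.

We first localize $\rho$ along the cone. As [CHN23] points out, multiplying a squared distance by a cutoff usually destroys plurisubharmonicity. We subtract a small function instead.

Choose $\tau>0$ so that $\rho$ is smooth and strictly plurisubharmonic near the compact set
$$T=\{1/2\le N\le3/2,\ \rho\le\tau\}.$$
Choose $\eta\in(0,\tau)$ so that
$$g=\rho-\eta\,(N-1)^2$$
is still strictly plurisubharmonic near $T$. On the neighbourhood $U=\{\rho<\eta/16\}$ of $C$, put $f=\theta\circ g$.

At points of $U$ with $|N-1|\ge1/4$ we have $g<0$, so $f$ vanishes near them. All other points of $U$ are interior to $T$. Thus $f$ is smooth and plurisubharmonic on $U$. It vanishes on $C$, and it is positive and strictly plurisubharmonic at each point of $(U\cap S)\setminus C$.

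We next extend $f$, by the device used in [Ros06]. The set
$$K=C\cap\{N\le3\}=\delta_3(C\cap\overline{\mathbb B})$$
is polynomially convex. It is therefore the zero set of a smooth plurisubharmonic exhaustion $\phi\ge0$ of $\mathbb C^n$ that is strictly plurisubharmonic off $K$ [Sto07, Theorem 1.3.8].

Choose $\chi\in C_c^\infty(U,[0,1])$ equal to $1$ on an open set $U'\supset K$. Choose $\varepsilon>0$ with $\{\phi\le\varepsilon\}\subset U'$, and put
$$b_0=\chi f+\mu\,\theta(\phi-\varepsilon),\qquad \mu>0.$$
On $U'$, both terms are plurisubharmonic. Off $U'$, the second term is positive and strictly plurisubharmonic. Since $\operatorname{supp}\chi\setminus U'$ is compact, the same is true of $b_0$ off $U'$ once $\mu$ is large.

Hence $b_0$ is plurisubharmonic on $\mathbb C^n$, and is positive and strictly plurisubharmonic at each point of $S\setminus C$. It equals $f$ near $K$. In particular, it vanishes on $K$, near the origin, and near $C\cap\{2\le N\le3\}$.

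Finally, take a smooth function $\kappa:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Then $b=\kappa(N)\,b_0$ has the stated properties. ∎

*Proof of Lemma III.2.* The orbits of $\delta_t$ are transverse to $S$, so the link $C\cap S$ is a compact submanifold of $S$. Let $\varrho\ge0$ be a smooth function on $S$ that equals the squared distance to the link near the link. Form the product
$$\beta(\delta_t\zeta)=t^M\varrho(\zeta),\qquad\zeta\in S.$$
It is nondegenerate along $C\setminus\{0\}$. By Lemma II.1, it is strictly plurisubharmonic at the points of an open subset $O\subset S$ containing the link.

Put $u=v+\eta\beta$, with $\eta>0$ and $u(0)=0$. This function is strictly plurisubharmonic at the points of $O$. On the compact set $S\setminus O$, the Levi form of $v$ is positive definite, so that of $u$ is too when $\eta$ is small. Homogeneity gives (B2) and continuity at $0$, and (B1) is clear.

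Along $C\setminus\{0\}$, the Hessian of $v$ is semipositive and vanishes on the tangent space of $C$. Adding the Hessian of $\eta\beta$ gives (B3). ∎
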